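\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{notation}{Notation}

\def\h{\mathcal H}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\def\E{\mathbb E}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Avoiding a single long Berge cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gallai theorem and its extension by F\"uredi, Kostochka and Luo bound the size of an $n$-vertex $r$-uniform hypergraph in which all cycle lengths from $k$ onwards are forbidden. We show that forbidding only the length $k$ has asymptotically the same effect once $k\ge(4+o(1))\log n/\log\log n$, and that this range is best possible up to the factor $4$. The result holds whenever $3\le r\le k-4$, and also for even cycles in graphs. It comes from an upper bound valid for all $n$, which for graphs reads $\ex(n,C_{2m})\le(1+\eps)mn+O_\eps(\sqrt m\,n^{1+1/m})$. For fixed $r\ge3$ and $n\le ck^2$ we prove that the bound of F\"uredi, Kostochka and Luo holds exactly, with the same extremal examples.
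\end{abstract}

An \emph{$r$-graph} is a hypergraph whose hyperedges are distinct sets of size $r$, so a $2$-graph is a graph. We write $v(\h)$ and $e(\h)$ for the numbers of vertices and hyperedges of $\h$.

\begin{defi}
A \emph{Berge cycle} of length $k$ consists of distinct vertices $v_1,\dots,v_k$ and distinct hyperedges $h_1,\dots,h_k$ such that $v_i,v_{i+1}\in h_i$ for every $i$, where $v_{k+1}=v_1$. A graph or hypergraph is \emph{$C_k$-free} if it has no Berge cycle of length exactly $k$.
\end{defi}

\begin{notation}
The largest size of an $n$-vertex $C_k$-free $r$-graph is $\ex_r(n,C_k)$. The \emph{shadow} $\partial_2\h$ is the graph of all pairs covered by hyperedges, and $\h[S]$ is the subhypergraph induced by $S$. Throughout,
\[
m=\lfloor k/2\rfloor\qquad\text{and}\qquad\lambda=\frac1{k-2}\binom{k-1}{r}.
\]
\end{notation}

\section{Background and our results}

Erd\H{o}s and Gallai \cite{EG} proved that a graph with no cycle of length at least $k$ has at most $\frac{k-1}2(n-1)$ edges. The hypergraph version is due to F\"uredi, Kostochka and Luo for $k\ge r+3$, and to Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins and Zamora for $k=r+2$.

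\begin{thm}[\cite{FKL,EGMSTZ}]\label{long}
Let $r\ge3$ and $n\ge k\ge r+2$. If all Berge cycles of an $n$-vertex $r$-graph $\h$ are shorter than $k$, then $e(\h)\le\lambda(n-1)$. Equality holds exactly when $\partial_2\h$ is connected and each of its blocks has $k-1$ vertices and induces a complete $r$-graph in $\h$.
\end{thm}

The case $k=r+1$ is also solved in \cite{EGMSTZ}, and the cases $k\le r$ in \cite{KL,GLSZ}. For refinements see \cite{FKL2,ZGZ}.

Much less is known when just one length is forbidden. The basic result is the following.

\begin{thm}[Bondy, Simonovits \cite{BS}; Gy\H{o}ri, Lemons \cite{GL}]\label{one}
Fix $k\ge4$ and $r\ge2$, with $k$ even if $r=2$. Then $\ex_r(n,C_k)=O(n^{1+1/m})$.
\end{thm}

The dependence on $k$ has been improved many times. For graphs, the constant $100m$ of \cite{BS} was lowered by Verstra\"ete \cite{V} and by Pikhurko \cite{P}, whose bound is $(m-1)n^{1+1/m}+16(m-1)n$. For $n$ very large in terms of $m$, Bukh and Jiang \cite{BJ} obtained the constant $O(\sqrt m\log m)$, and He \cite{He} obtained $O(\sqrt{m\log m})$. For hypergraphs there are improvements by F\"uredi and \"Ozkahya \cite{FO}, Jiang and Ma \cite{JM}, and Gerbner, Methuku and Palmer \cite{GMP}. None of these bounds gives the leading term of $\ex_r(n,C_k)$ for large $k$.

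Our main result joins Theorems~\ref{long} and~\ref{one} in one inequality.

\begin{thm}\label{main}
For every $\eps>0$ there is a constant $B$ with the following property. Let $r\ge2$ and $k\ge r+4$, with $k$ even if $r=2$. Then for every $n$,
\[
\ex_r(n,C_k)\le\left(1+\eps+B\,\frac{n^{1/m}}{\sqrt k}\right)\frac{n}{k-2}\binom{k-1}{r}.
\]
\end{thm}

The constant $B$ does not depend on $r$ or $k$. For graphs the theorem removes the logarithmic factor from the bounds in \cite{BJ,He}, and it needs no assumption on $n$. Its main feature, however, is the sharp first term. This determines $\ex_r(n,C_k)$ asymptotically for all but very small $k$, as we now show.

\begin{cor}\label{threshold}
Fix $\eps\in(0,1)$ and let $n\to\infty$. Let $k=o(n)$ and $r$ be as in Theorem~\ref{main}; both may depend on $n$.
\begin{enumerate}[label=(\roman*)]
\item If $k\ge(4+\eps)\log n/\log\log n$, then $\ex_r(n,C_k)=(1+o(1))\lambda n$.
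\item If $k\le(1-\eps)\log n/\log\log n$, then $\ex_r(n,C_k)/(\lambda n)\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $n^{1/m}=o(\sqrt k)$, so Theorem~\ref{main} gives the upper bound. Disjoint complete $r$-graphs on $k-1$ vertices give the lower bound.

In (ii) the number $D=\lfloor n^{1/k}/k\rfloor$ tends to infinity. Take a maximal $(k-1)$-graph on $n$ vertices with maximum degree at most $D$ and no Berge cycle of length $2,\dots,k$. At most $(Dk)^{k-1}$ vertices are within distance $k-1$ of a given vertex. Hence fewer than $k(Dk)^{k-1}\le n/2$ vertices have degree below $D$. Otherwise $k-1$ of them would be at mutual distance at least $k$ and could form a new hyperedge. Now replace each hyperedge by a complete $r$-graph. A cycle of length $k$ in the shadow would have to lie inside one old hyperedge, which has only $k-1$ vertices. So the resulting $r$-graph is $C_k$-free, and it has at least $D\lambda n/3$ hyperedges.
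\end{proof}

There is an obstacle to improving the second term. Suppose a bipartite graph has parts of sizes about $n/k$ and $n/2$, girth greater than $k$, and $\Omega(n^{1+1/m}/\sqrt k)$ edges. For odd $m$ this is the order allowed by the Moore bound. Replace each vertex of the smaller part by $m-1$ twins, and take all $r$-sets formed by $r-1$ twins and one of their neighbours. This $r$-graph is $C_k$-free, and for fixed $r$ it matches the second term of Theorem~\ref{main} up to a constant factor. Whether such bipartite graphs exist for large $m$ is open.

For longer cycles we obtain an exact result.

\begin{thm}\label{exact}
For every $r\ge3$ there are $c>0$ and $k_0$ such that the following holds when $k\ge k_0$ and $k\le n\le ck^2$. Every $n$-vertex $C_k$-free $r$-graph $\h$ satisfies $e(\h)\le\lambda(n-1)$, with equality exactly for the $r$-graphs described in Theorem~\ref{long}.
\end{thm}

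This range is also optimal up to the constant. Glue $k$ complete $r$-graphs on $k-1$ vertices in a chain, consecutive ones sharing one vertex, so that $n=(k-1)^2$. Add a hyperedge formed by $r-1$ non-cut vertices of the first clique and one non-cut vertex of the last. A Berge cycle either stays in one clique or has length at least $k+1$, and there are $\lambda(n-1)+1$ hyperedges.

The copies of $K_r$ in a $C_k$-free graph form a $C_k$-free $r$-graph. So both theorems also bound the number of cliques in a $C_k$-free graph, and they extend Luo's bound \cite{Luo} to a single forbidden length. The cases $k\le r+3$ of Theorem~\ref{main}, and Theorem~\ref{exact} for graphs, are not settled here.

Several ingredients come from earlier work. Matching pairs to hyperedges and then counting cliques is the method of \cite{FKL,GMP}, and Lemma~\ref{pairs} follows the approach of \cite{GL,FO}. Lemma~\ref{spot} uses P\'osa's rotations. Lemma~\ref{local} uses a random reservoir exposed in several rounds, as in Tomon's work \cite{T}. A threshold of order $\log n/\log\log n$ also appears in the work of Keevash, Long and Skokan \cite{KLS} on cycle--complete Ramsey numbers.

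\vspace{2mm}
\textbf{Structure of the paper:} Section~\ref{basic} collects the tools. Section~\ref{flex} is the core of the argument. There we split a $C_k$-free graph whose edges have many short detours into classes of small radius, bound the density of each class, and bound the overlap of the classes. Theorem~\ref{main} is proved in Section~\ref{secmain}, and Theorem~\ref{exact} in Section~\ref{secexact}.

\section{Basic Lemmas}\label{basic}

Besides the Erd\H{o}s--Gallai theorem for cycles, we use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{luo} (Luo \cite{Luo}; Erd\H{o}s and Gallai \cite{EG} for $s=2$.) An $N$-vertex graph with no path on $\ell$ vertices has at most $\frac N{\ell-1}\binom{\ell-1}s$ copies of $K_s$.
\item\label{kop} (Kopylov \cite{Kop}.) A connected graph on $N\ge\ell\ge4$ vertices with no path on $\ell$ vertices has at most
\[
\max\left\{\tbinom{\ell-2}2+N-\ell+2,\ \tbinom{\lceil\ell/2\rceil}2+\lfloor\tfrac{\ell-2}2\rfloor(N-\lceil\tfrac\ell2\rceil)\right\}
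\]
edges.
\item\label{bs} (\cite{BS,FO}.) Let $m\ge2$. An $n$-vertex $C_{2m}$-free graph has at most $100mn^{1+1/m}$ edges. An $n$-vertex $C_{2m+1}$-free $3$-graph in which no two hyperedges share two vertices has at most $2mn^{1+1/m}+9mn$ hyperedges.
\item\label{theta} (Verstra\"ete \cite{V}, Pikhurko \cite{P}.) A \emph{$\Theta$-graph} is a cycle of length at least $2m$ with a chord. Let $G$ be $C_{2m}$-free, and let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. For $1\le i\le m-1$, there is no bipartite $\Theta$-graph in $G[L_i]$ or in the graph of edges between $L_i$ and $L_{i+1}$.
\end{enumerate}

\begin{lem}\label{pairs}
There is an absolute constant $c_0$ with the following property. Let $\h$ be an $n$-vertex $C_k$-free $r$-graph, where $r\ge3$ and $k\ge4$.
\begin{enumerate}[label=(\alph*)]
\item If $p$ distinct pairs can be assigned to distinct hyperedges containing them, then $p\le c_0kn^{1+1/m}$.
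\item Let $b\ge0$. As long as some pair lies in at least one and at most $b$ of the remaining hyperedges, delete these hyperedges. This process deletes at most $bc_0kn^{1+1/m}$ hyperedges.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The pairs form a $C_k$-free graph, so \ref{bs} settles even $k$. Let $k=2m+1$, and extend each pair to a triple inside its hyperedge. By a random choice, there is a partition $V_1,V_2,V_3$ of the vertices for which at least $2p/27$ triples have their pair between $V_1$ and $V_2$ and their third vertex in $V_3$. Keep only these triples. They are distinct and form a $C_k$-free $3$-graph.

Call a triple \emph{shared} if one of its two pairs meeting $V_3$ lies in at least three triples. Suppose the assigned pairs of the shared triples contain a cycle of length $2m$. Let $xy$ be an edge of it, whose triple is $xyz$, with $xz$ in three triples. Only two triples of the cycle contain $x$, so an unused triple contains $xz$. Inserting $z$ between $x$ and $y$ gives a Berge cycle of length $k$, a contradiction. So the first bound of \ref{bs} applies to the shared triples. Every other triple meets at most two triples in a pair, so the second bound applies to at least a third of them.

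(b) Assign to each pair used in the process one of the hyperedges deleted with it, and apply (a).
\end{proof}

\begin{lem}\label{cliques}
Let $3\le r<k$, and let $G$ be a $C_k$-free graph with $\tau$ triangles. The number of copies of $K_r$ in $G$ is at most $\frac{2\lambda}{k-1}e(G)$, and at most $\frac{6\lambda}{(k-1)(k-3)}\tau$.
\end{lem}

\begin{proof}
The neighbourhood of a vertex has no path on $k-1$ vertices. The common neighbourhood of the ends of an edge has no path on $k-2$ vertices. Apply \ref{luo} to these sets with $s=r-1$ and $s=r-2$, respectively, and sum over all vertices or edges. The stated bounds follow from
\begin{equation}\label{lam}
\lambda=\frac{k-1}{r(k-2)}\binom{k-2}{r-1}=\frac{k-1}{r(r-1)}\binom{k-3}{r-2}.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{short}
Let $C$ be a shortest cycle through two distinct edges $e,f$ of a graph $G$. Then every vertex outside $C$ has at most six neighbours on $C$, and $V(C)$ spans at most $3|C|$ edges. In particular, the degrees of the vertices of $C$ sum to at most $6v(G)$.
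\end{lem}

\begin{proof}
Deleting $e$ and $f$ from $C$ leaves paths $x_0\dots x_a$ and $y_0\dots y_b$, where $e=x_0y_0$ and $f=x_ay_b$. By minimality both paths are induced, and an outside vertex has at most three neighbours on each. Suppose $x_iy_j$ and $x_{i'}y_{j'}$ are edges with $i+j=i'+j'$ and $i'\ge i+2$. Then
\[
x_0\dots x_i\,y_j\dots y_b\,x_a\dots x_{i'}\,y_{j'}\dots y_0
\]
is a shorter cycle through $e$ and $f$. So there are at most two edges $x_iy_j$ for each value of $i+j$.
\end{proof}

\begin{defi}
Let $g\in\{1,2\}$. A \emph{$g$-detour} of an edge $uv$ is a path from $u$ to $v$ with exactly $g$ interior vertices. Detours are called \emph{disjoint} if their interiors are. A graph is \emph{$(g,t)$-flexible} if each edge has $t$ disjoint $g$-detours. It is \emph{$t$-rigid} if none of its subgraphs with at least one edge is $(2,t)$-flexible.
\end{defi}

Suppose we repeatedly delete from a graph an edge that does not have $t$ disjoint $2$-detours. What remains is $(2,t)$-flexible. The deleted edges form a $t$-rigid graph, since no edge of a $(2,t)$-flexible subgraph can be the first one deleted from it. Thus \emph{every graph splits into a $(2,t)$-flexible graph and a $t$-rigid graph.}

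\begin{lem}\label{spot}
Let $k=2m\ge4$ and $t\ge2$. A $t$-rigid bipartite graph with no $\Theta$-graph has average degree less than $6\sqrt{tk}$.
\end{lem}

\begin{proof}
Otherwise some subgraph has minimum degree at least $D=\lceil2\sqrt{tk}\rceil$. Take a longest path $x_1\dots x_\ell$ in it. Let $X$ be the set of its last $k-1$ vertices, or of all its vertices if $\ell<k$. The neighbours of $x_\ell$ lie on the path, and in fact in $X$, since there is no $\Theta$-graph. For each neighbour $x_i$ of $x_\ell$, the path $x_1\dots x_ix_\ell x_{\ell-1}\dots x_{i+1}$ is also longest and defines the same set $X$. So $x_{i+1}$ has all its neighbours in $X$ as well. We thus find a subgraph with $D$ \emph{left} vertices, each of degree $D$, and at most $k$ \emph{right} vertices.

A \emph{cherry} is a path of length two whose ends are left vertices. By convexity there are at least $\frac12D^2(D^2/k-1)>\frac32tD^2$ cherries. Call a pair of left vertices \emph{heavy} while it has more than $t$ common neighbours. Repeatedly delete an edge $uv$, with $u$ on the left, if fewer than $t$ neighbours of $v$ form a heavy pair with $u$. These deletions destroy at most $tD^2$ cherries whose ends are heavy at that moment, and at most $t\binom D2$ other cherries. So some edge survives.

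For a surviving edge $uv$, take $t$ neighbours $u_1,\dots,u_t$ of $v$ that form heavy pairs with $u$. Greedily choose distinct common neighbours $v_i\ne v$ of $u$ and $u_i$. The paths $uv_iu_iv$ show that the surviving graph is $(2,t)$-flexible, a contradiction.
\end{proof}

\section{Graphs with many detours}\label{flex}

Replacing an edge of a cycle by a $g$-detour increases its length by $g$. Accordingly, in this section $g\in\{1,2\}$ is a divisor of $k$. Our first step confines the short even cycles to regions of small radius.

\begin{lem}\label{classes}
Let $k\ge50$ and $t\ge200$, and let $G$ be $C_k$-free and $(g,t)$-flexible. Then $E(G)$ can be partitioned into classes so that every even cycle of length at most $k$ lies in one class, and each class lies within distance $72k/t+6$ of some vertex.
\end{lem}

\begin{proof}
Put $s=24k/t+2$, and note that $6s\le k$. For distinct edges $e,f$, let $\ell(e,f)$ be the length of a shortest cycle through both, or $\infty$ if there is none. Put $\ell(e,e)=0$. Two cycles with a common edge form a $2$-connected graph, in which any two edges lie on a cycle. Hence $\ell$ satisfies the triangle inequality.

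\begin{claim}\label{even}
If $e$ and $f$ lie on an even cycle of length at most $k$, then $\ell(e,f)\le s$.
\end{claim}

\begin{proof}
Starting from this cycle, keep replacing an edge by a $g$-detour whose interior avoids the current cycle. The length stays divisible by $g$ and never equals $k$. So we stop at a cycle $C$ with fewer than $k$ vertices, which include the ends of $e$ and $f$.

Let $X$ be the set of vertices of $C$ with at least $t/2$ neighbours on $C$. Every $g$-detour of an edge of $C$ has an interior vertex on $C$, so every edge of $C$ meets $X$. Consider the graph on $V(C)$ formed by $e$, $f$ and all edges of $G[V(C)]$ meeting $X$. It is Hamiltonian, so it has a cycle through $e$ and $f$. By Lemma~\ref{short}, a shortest such cycle has at most $12k/t$ vertices in $X$. All its edges other than $e,f$ meet $X$, so its length is at most $s$.
\end{proof}

Let the classes be the connected components of the relation $\ell(e,f)\le s$. By Claim~\ref{even}, it remains to show that $\ell\le3s$ within each class. Suppose not. Following a chain from a suitable edge $e$, we find edges $f,f'$ with
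\[
s<\ell(e,f)\le2s\qquad\text{and}\qquad3s<\ell(e,f')\le4s.
\]
Let $C$ and $C'$ be shortest cycles through $e,f$ and through $e,f'$, respectively. By Claim~\ref{even}, $C$ is odd, and clearly $f'\notin E(C)$. As $C'$ contains both ends of $e$, it has a subpath through $f'$ that meets $C$ precisely in its two distinct ends. With one of the two arcs of $C$, this subpath forms an even cycle of length at most $6s\le k$. So $\ell(f',h)\le s$ for some edge $h$ of $C$. This gives $\ell(e,f')\le2s+s$, a contradiction.
\end{proof}

Next we show that a region of small radius has at most the Erd\H{o}s--Gallai density, up to a small error.

\begin{lem}\label{local}
For every $\eps\in(0,1/10)$ there is $M$ with the following property. Let $G$ be $C_k$-free, and let $1\le\rho\le k/M$. Let $F$ be a subgraph of $G$ lying within distance $\rho$ of a vertex $z$ of $G$. If each edge of $F$ has at least $M\rho$ disjoint $g$-detours in $G$, then $e(F)\le(1+\eps)k\,v(F)/2$.
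\end{lem}

\begin{proof}
Put $p=\eps/100$, $j=\lceil1/p\rceil$ and $q=\lceil p^{-j-1}\rceil$. We take $M$ large in terms of these, and $o(1)$ refers to $M\to\infty$. Note that $k\ge M$. Suppose that $F$ has average degree more than $(1+\eps)k$, and put $d=(1+\eps-3p)k$.

Divide $G$ into layers by distance from $z$. Delete $z$ and all layers whose index lies in one residue class modulo $j$. For some residue class, at least $(1-2/j)e(F)-v(F)$ edges of $F$ survive. So some band of fewer than $j$ consecutive layers, not containing $z$, contains a subgraph of $F$ with average degree at least $d$. Let $F_0$ be a minimal such subgraph, and let $N=v(F_0)$. By minimality $e(F_0)\le dN$, and every set $S\subseteq V(F_0)$ meets at least $d|S|/2$ edges of $F_0$.

In the next claim, degrees are taken in $F_0$. We write $\vol(S)$ for the degree sum of $S$, $e(S)$ for the number of edges inside $S$, and $\beta(S)$ for the number of edges leaving $S$.

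\begin{claim}\label{reservoir}
There are a subgraph $T$ of $F_0$ with average degree more than $k$, and a set $W\ni z$ disjoint from $V(T)$, such that:
\begin{enumerate}[label=(\roman*)]
\item each $v\in V(T)$ is joined to $z$ by a path of length at most $\rho+q$ whose other vertices lie in $W$;
\item each edge of $T$ has at least $p^2M\rho/2$ disjoint $g$-detours with interiors in $W$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Z$ be the union of the layers preceding the band. Choose random sets $Y_0,\dots,Y_q\subseteq V(G)$, putting each vertex in $Y_0$ with probability $p$ and in each other $Y_i$ with probability $p/q$, all independently. Put $W_i=Z\cup Y_0\cup\dots\cup Y_i$. Let $R_i$ be the set of $v\in V(F_0)$ that are joined to $z$ by a path in $G$ of length at most $\rho+i$ whose other vertices lie in $W_i$. The sets $R_i$ increase with $i$. A shortest path from $v\in V(F_0)$ to $z$ has fewer than $j$ vertices outside $Z$, so $\E|R_0|\ge p^jN$.

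Since $\vol(V(F_0))\le2dN$, we can fix $i<q$ with
\[
\E[\vol(R_{i+1})-\vol(R_i)]\le2dN/q.
\]
Write $R=R_i$ and $W=W_i$, and condition on $Y_0,\dots,Y_i$. Suppose $v\in V(F_0)\setminus R$ has $a_v$ neighbours in $R$. It enters $R_{i+1}$ if one of them lies in $Y_{i+1}$, which has probability at least $\frac12\min\{1,a_vp/q\}$. We have $\deg v\ge a_v$ and $\deg v\ge d/2\ge q/p$. So the expected contribution of $v$ to the increase in volume is at least $a_v/2$. Summing over $v$ gives
\[
\E\beta(R)\le4dN/q\le4pd\,\E|R|.
\]

Call a vertex $v$ of $F_0$ \emph{bad} if more than $4p\deg v$ of its neighbours lie in $W$. Call an edge of $F_0$ \emph{bad} if it fails (ii). The vertices of $F_0$ lie in $W$ independently, each with probability at most $2p$. By Chernoff's inequality, each vertex and each edge is bad with probability $o(1)$.

Let $T$ be obtained from $F_0[R\setminus W]$ by deleting the bad edges. Count each edge inside $R$ that has an end in $W$ at its other end. There are at most $4p\vol(R)$ such edges, apart from those at bad vertices. Now $\vol(R)=2e(R)+\beta(R)$ and $e(R)\ge d|R|/2-\beta(R)$. Therefore
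\[
\E e(T)\ge(1-8p)\frac d2\E|R|-2\E\beta(R)-o(dN)\ge(1-25p)\frac d2\E|R|>\frac k2\E|R|.
\]
Some outcome thus has $e(T)>k|R|/2\ge k\,v(T)/2$, as required.
\end{proof}

Take a breadth-first search tree of $G[W]$ rooted at $z$. By (i), we can attach each $v\in V(T)$ to it as a leaf, at some depth $h(v)\le\rho+q$. Put $\sigma=\lfloor2(\rho+q)\rfloor$, so that $\sigma\le k/3$. Two distinct vertices $u,v$ of $T$ are joined in this tree by a path with interior in $W$. Its length is at most $\sigma$ and has the parity of $h(u)+h(v)$.

By the Erd\H{o}s--Gallai theorem, $T$ has a cycle of length at least $k$. List its vertices periodically as $v_i$, $i\in\mathbb Z$. Let $\chi(i)$ be the parity of $i+h(v_i)$, and put $L=k-\sigma-1$. There is an $i$ with $\chi(i)=\chi(i+L)$ or $\chi(i)=\chi(i+L+1)$. Indeed, otherwise $\chi(i+L)=\chi(i+L+1)$ for all $i$, so $\chi$ is constant, which is absurd. The corresponding arc of the cycle and the tree path between its ends form an even cycle of length between $k-\sigma$ and $k$.

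This length is congruent to $k$ modulo $g$. We now replace at most $\sigma$ edges of the arc, one at a time, by $g$-detours through $W$ until the length is $k$. Each detour must avoid at most $3\sigma$ vertices of $W$ that are already used. This is possible by (ii), since $p^2M\rho/2>3\sigma$. We obtain a cycle of length $k$, a contradiction.
\end{proof}

Finally, a count in the spirit of the Moore bound shows that the classes cannot overlap much.

\begin{lem}\label{moore}
Let $k\ge256$, and let $\kappa\le k-1$ be a positive integer. Suppose the edges of an $N$-vertex graph $F$ are partitioned into classes so that every even cycle of length at most $k$ lies in one class. Suppose also that $e(F')\le\kappa\,v(F')$ for every subgraph $F'$ of a class. Then
\[
e(F)\le\kappa N+17\sqrt k\,N^{1+1/m}.
\]
\end{lem}

\begin{proof}
Put $D=\lfloor\sqrt kN^{1/m}\rfloor+1$, and suppose that $e(F)>\kappa N+16DN$. By Hall's theorem, we can orient $F$ so that each vertex has at most $\kappa$ outgoing arcs in each class. At each vertex, group the outgoing arcs greedily into disjoint couples, each consisting of arcs from two different classes. At most $\kappa$ arcs are left over at each vertex, so there are more than $8DN$ couples.

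By a random choice, there is a partition $X,Y$ of $V(F)$ for which more than $DN$ couples have their tail in $X$ and both heads in $Y$. Keep only these couples. Repeatedly delete a vertex that belongs to at most $D$ couples, together with those couples. Some couples survive. In the bipartite graph of their arcs, each vertex of $X$ has at least $D$ arcs outside any given class, and each vertex of $Y$ has more than $D$ arcs.

Fix a surviving vertex $x_0\in X$. Consider the walks $x_0y_1x_1y_2x_2\dots$ of length $m$ in this bipartite graph such that, for $i\ge1$, we have $x_i\ne x_{i-1}$ and the edges $y_ix_i$ and $x_iy_{i+1}$ lie in different classes. There are at least $D^m$ of them. Cut such a walk into maximal segments lying in a single class. Each segment is one edge or has the form $x_{i-1}y_ix_i$, so its ends are distinct. The \emph{pattern} of the walk is the sequence of the ends and the classes of its segments.

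\begin{claim}\label{pattern}
Two of these walks with the same last vertex have the same pattern.
\end{claim}

\begin{proof}
Their union $U$ is bipartite and has at most $k$ edges, so each cycle of $U$ lies in one class. A \emph{piece} is a connected component of the graph formed by the edges of $U$ in one class. We show that the incidence graph $I$ between the vertices of $U$ and the pieces is a forest.

Otherwise, take a shortest cycle in $I$ and a vertex $x$ of $U$ on it. This cycle has no chord, so $x$ lies only in its two neighbouring pieces on the cycle, and these belong to different classes. Following paths inside the pieces, we get a closed walk in $U$ that visits $x$ only at its start and end. Its first and last edges are in different classes, yet they lie on a common cycle of $U$. This is a contradiction.

Each of our two walks defines a walk in $I$ through the ends and the pieces of its segments, and this walk never backtracks. In a forest such a walk is determined by its ends.
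\end{proof}

Fix a pattern, and suppose a walk with this pattern is known up to $x_i$. Either $y_{i+1}$ and $x_{i+1}$ are the next two ends in the pattern, or $x_{i+1}$ is the next end and $y_{i+1}$ is an out-neighbour of $x_i$ in a prescribed class. So there are at most $\kappa+1\le k$ choices for the next two steps. If $m$ is odd, the last step is determined. By Claim~\ref{pattern} we get $D^m\le Nk^{m/2}$, contrary to the choice of $D$.
\end{proof}

For $g=1$ the three lemmas combine directly.

\begin{lem}\label{triangles}
For every $\eps\in(0,1/10)$ there is $A$ such that the following holds for large $k$. Let $G$ be a $C_k$-free graph in which each edge lies in at least $t=\lceil A\sqrt k\rceil$ triangles. Then every $N$-vertex subgraph of $G$ has at most $(1+\eps)kN/2+18\sqrt k\,N^{1+1/m}$ edges.
\end{lem}

\begin{proof}
Take $M$ from Lemma~\ref{local} and put $A=\sqrt{73M}$. For large $k$, the radius $\rho=72k/t+6$ in Lemma~\ref{classes} satisfies $M\rho\le t\le k$. So Lemma~\ref{local} applies to every subgraph of a class. Now use Lemma~\ref{moore} with $\kappa=\lceil(1+\eps)k/2\rceil$.
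\end{proof}

\section{Proof of Theorem \ref{main} (all $n$)}\label{secmain}

We may assume $\eps<1/10$. It is enough to prove the bound with $3\eps$ in place of $\eps$.

\subsection*{The case $r\ge3$}

Let $\h$ be an $n$-vertex $C_k$-free $r$-graph. Since $3\le r\le k-4$, we have $\lambda\ge(k-1)(k-3)/6$.

Take a maximal matching between pairs and hyperedges containing them. The matched pairs form a $C_k$-free graph $G_1$, and $e(G_1)\le c_0kn^{1+1/m}$ by Lemma~\ref{pairs}(a). By maximality, every unmatched hyperedge is a clique of $G_1$. Lemma~\ref{cliques} now gives $e(\h)=O(\lambda n^{1+1/m})$, with an absolute implied constant. This proves the theorem for bounded $k$, so assume that $k$ is large.

Take $t$ from Lemma~\ref{triangles}, and put $b=\binom t{r-2}$. Apply the process of Lemma~\ref{pairs}(b) to the unmatched hyperedges. Let $\h'$ be what remains, and let $G=\partial_2\h'$. Then $G\subseteq G_1$ is $C_k$-free. Each edge of $G$ lies in more than $b$ hyperedges of $\h'$, and hence in at least $t$ triangles. Lemmas~\ref{cliques} and~\ref{triangles} give
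\[
e(\h')\le\frac{\lambda}{k-1}\left((1+\eps)kn+36\sqrt k\,n^{1+1/m}\right).
\]
By \eqref{lam} and $t\le(k-3)/2$,
\[
b\le\left(\frac t{k-3}\right)^{r-2}\binom{k-3}{r-2}=r(r-1)\left(\frac t{k-3}\right)^{r-2}\frac{\lambda}{k-1}\le\frac{6t\lambda}{(k-1)(k-3)}.
\]
Hence
\[
e(\h)-e(\h')\le(1+b)c_0kn^{1+1/m}=O_\eps\left(\lambda n^{1+1/m}/\sqrt k\right).
\]
Adding this to the bound on $e(\h')$ completes the case $r\ge3$.

\subsection*{The case $r=2$}

Here $k=2m$ and $\lambda=(k-1)/2$. By \ref{bs} we may assume that $k$ is large. Take $M$ from Lemma~\ref{local}, and put
\[
t=\lceil100M(100/\eps)^2\rceil,\qquad t_1=\lceil(\eps/100)^2k\rceil,\qquad\rho=72k/t+6.
\]
Then $t$ depends only on $\eps$. Also $M\rho\le t_1\le k$ and $\rho\le m-1$. Split an $n$-vertex $C_k$-free graph into a $(2,t)$-flexible graph $G$ and a $t$-rigid graph $G'$.

\begin{claim}\label{rigid}
$e(G')\le48\sqrt{tk}\,n^{1+1/m}$.
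\end{claim}

\begin{proof}
The graph $G'$ has a bipartite subgraph with minimum degree $\delta\ge e(G')/(2n)$. Put $D=6\sqrt{tk}$. We may assume $\delta\ge4D$. Let $L_i$ be the distance layers from a vertex of this subgraph. For $i\le m-1$, the graph between $L_i$ and $L_{i+1}$ has average degree at most $D$. This is clear for $i=0$, and follows from \ref{theta} and Lemma~\ref{spot} otherwise. So for $1\le i\le m-1$,
\[
\delta|L_i|\le\frac D2\left(|L_{i-1}|+2|L_i|+|L_{i+1}|\right).
\]
We have $|L_1|\ge\delta$, and induction gives $|L_{i+1}|\ge(2\delta/D-3)|L_i|\ge(\delta/D)|L_i|$. Thus $n\ge(\delta/D)^m$, and the claim follows.
\end{proof}

Partition $E(G)$ into classes by Lemma~\ref{classes}.

\begin{claim}\label{dense}
Every subgraph $F$ of a class satisfies $e(F)\le(1+2\eps)k\,v(F)/2$.
\end{claim}

\begin{proof}
The graph $F$ lies within distance $\rho$ of a vertex $z$ of $G$. Split $F$ into a $(2,t_1)$-flexible graph and a $t_1$-rigid graph. By Lemma~\ref{local}, the flexible part has at most $(1+\eps)k\,v(F)/2$ edges.

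Take a bipartite subgraph containing at least half of the edges of the rigid part. Let $L_i$ be the distance layers from $z$ in $G$. Divide this subgraph into the graphs inside each $L_i$ and the graphs between $L_i$ and $L_{i+1}$. By \ref{theta} and Lemma~\ref{spot}, each of them has average degree at most $6\sqrt{t_1k}$. A vertex belongs to at most three of them. So the rigid part has at most $18\sqrt{t_1k}\,v(F)\le\eps k\,v(F)/2$ edges.
\end{proof}

By Claim~\ref{dense} and Lemma~\ref{moore}, $e(G)\le\lceil(1+2\eps)k/2\rceil n+17\sqrt k\,n^{1+1/m}$. Together with Claim~\ref{rigid}, this completes the proof of Theorem~\ref{main}.\qed

\section{Proof of Theorem \ref{exact} ($n\le ck^2$)}\label{secexact}

In this section $r\ge3$ is fixed and $k$ is large. Thus $\lambda=(1+o(1))k^{r-1}/r!$ and $\lambda\ge k^2/7$. We always have $n\le k^2$, so $n^{1/m}=1+o(1)$.

An \emph{$\eta$-clique} in a graph is a set of $\lceil(1-\eta)k\rceil$ vertices, each of which is non-adjacent to at most $\eta k$ of the others. We begin with a stability statement.

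\begin{lem}\label{stable}
Let $0<\eta\le1/100$ and $\delta=\eta^2/100$. For large $k$, every $C_k$-free graph on $n\le k^2$ vertices with at least $(1-\delta)\lambda n$ copies of $K_r$ contains an $\eta$-clique.
\end{lem}

\begin{proof}
Take $t$ from Lemma~\ref{triangles} with $\eps=\delta$. Apply Lemma~\ref{pairs}(b) with $b=\binom t{r-2}$ to the $r$-graph of copies of $K_r$. Only $O(k^{r/2}n)=o(\lambda n)$ copies are lost. Let $G$ be the shadow of what remains. It has at least $(1-2\delta)\lambda n$ copies of $K_r$. By Lemma~\ref{triangles}, all its subgraphs have average degree at most $(1+2\delta)k$.

Let $e_v$ be the number of edges inside the neighbourhood of $v$ in $G$. By Lemma~\ref{cliques}, $\sum_ve_v\ge(1-3\delta)k^2n/2$. By \ref{luo}, $e_v\le k\deg(v)/2$ for each $v$. It follows that
\[
e(G)\ge(1-3\delta)kn/2\qquad\text{and}\qquad\sum_v\left(k\deg(v)/2-e_v\right)\le\tfrac52\delta k^2n.
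\]
At most $(1+2\delta)n/10$ vertices have degree above $10k$, and they span at most $kn/8$ edges. So the other vertices have degree sum at least $kn/4$. One of them therefore satisfies $e_v\ge(1-20\delta)k\deg(v)/2>0$.

The neighbourhood of this vertex has a component with $N\le10k$ vertices and at least $(1-20\delta)kN/2$ edges. In particular $N\ge(1-20\delta)k$. The component has no path on $k-1$ vertices. If $N\ge k-1$, then by \ref{kop} it has at most
\[
\max\{k^2/2,\ kN/2-k^2/8\}+O(k)
\]
edges. The second term is too small, so in every case $N\le(1+30\delta)k$. Hence the component has at most $30\delta k^2$ non-edges. At most $60\delta k/\eta$ of its vertices have more than $\eta k$ non-neighbours in it, and the remaining vertices contain an $\eta$-clique.
\end{proof}

We prove the following by induction on $n\le ck^2$:
\begin{quote}
\emph{A $C_k$-free $r$-graph on $n$ vertices with at least $\lambda(n-1)$ hyperedges has no Berge cycle of length at least $k$.}
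\end{quote}
Together with Theorem~\ref{long}, this gives Theorem~\ref{exact}. The statement is trivial for $n<k$, and in that range $\binom nr\le\lambda(n-1)$.

Let $\h$ be a counterexample with the fewest vertices, and let $V$ be its vertex set. Then $n\ge k$, and every nonempty proper subset $S\subset V$ spans at most $\lambda(|S|-1)$ hyperedges. This has two consequences.
\begin{enumerate}
\item[(1)] Every nonempty proper subset $S\subset V$ meets at least $\lambda|S|$ hyperedges. In particular, every degree is at least $\lambda$.

Indeed, $V\setminus S$ spans at most $\lambda(n-|S|-1)$ hyperedges.

\item[(2)] The incidence graph of $\h$ is $2$-connected.

If at most one hyperedge crosses some partition of $V$ into two nonempty sets, then $e(\h)\le\lambda(n-2)+1$, which is false. Suppose instead that $\h$ is the union of two smaller $r$-graphs with exactly one common vertex. Then both attain the bound. By induction neither has a Berge cycle of length at least $k$, so $\h$ has none either.
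\end{enumerate}

Apply Lemma~\ref{pairs}(b) with $b=r$. Let $\D$ be the set of deleted hyperedges, so that $|\D|\le2rc_0kn$. Let $\h'$ be what remains, and let $G=\partial_2\h'$, regarded as a graph on $V$. Form a graph $J$ from $G$ by adding, for each $h\in\D$, a new vertex adjacent to the vertices of $h$. Thus $J$ arises from the incidence graph by replacing each hyperedge of $\h'$ by a clique. By (2), $J$ is $2$-connected.

\begin{claim}\label{lift}
No cycle of $J$ has exactly $k$ vertices in $V$. In particular, $G$ is $C_k$-free.
\end{claim}

\begin{proof}
Each edge of $G$ on such a cycle lies in more than $r$ hyperedges of $\h'$. Each hyperedge contains at most $r$ edges of the cycle. By Hall's theorem, these edges can be assigned to distinct hyperedges of $\h'$. With the members of $\D$ on the cycle, we obtain a Berge cycle of length $k$.
\end{proof}

\begin{claim}\label{two}
The graph $G$ contains disjoint sets $Q$ and $Q'$ such that $Q$ is an $\eta$-clique for some $\eta\le1/100$ and $Q'$ is a $(1/100)$-clique.
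\end{claim}

\begin{proof}
Put $\delta=10^{-6}$, and let $\eta>0$ be sufficiently small in terms of $r$. Since $e(\h')\ge(1-o(1))\lambda n$, Lemma~\ref{stable} gives an $\eta$-clique $Q$.

Let $Q_1$ consist of $Q$ and all vertices with at least $2\eta k$ neighbours in $Q$. Suppose $|Q_1|\ge k$, and take $k$ vertices of $Q_1$ including $Q$. In the graph they induce, all degrees are at least $2\eta k$, and all but $\eta k$ of them exceed $k/2$. The $i$th smallest degree thus exceeds $i$ for all $i<k/2$. By P\'osa's theorem \cite{Posa} this graph is Hamiltonian, contrary to Claim~\ref{lift}. So $|Q_1|<k$. The set $S=V\setminus Q_1$ is therefore nonempty, and each of its vertices has at most $3\eta k$ neighbours in $Q_1$.

We first count the hyperedges of $\h'$ that meet both $Q_1$ and $S$. For $x\in Q_1$, the set $N_G(x)\cap S$ contains no path on $k-1$ vertices. So it can be ordered in such a way that each vertex has at most $k$ later neighbours. Choose a vertex $x\in Q_1$ of the hyperedge, then its first vertex in $S$ in this order, and then its other vertices. This shows that there are at most
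\[
3\eta k|S|(2k)^{r-2}\le\delta\lambda|S|/2
\]
such hyperedges.

Next we check that $|\D|\le\delta\lambda|S|/2$. If $|S|\ge\eta k$, then $n\le2|S|/\eta$, so $|\D|=o(\lambda|S|)$. If $|S|<\eta k$, then $|V\setminus Q|\le2\eta k$, so $G$ has at most $5\eta k^2$ non-edges. Each pair used in the deletion process is a non-edge of $G$ and accounts for at most $r$ members of $\D$. Hence $|\D|\le5r\eta k^2\le\delta\lambda/2$.

By (1), the set $S$ spans at least $(1-\delta)\lambda|S|$ hyperedges of $\h'$. Lemma~\ref{stable}, applied to $G[S]$, now gives $Q'$.
\end{proof}

Choose an edge of $G[Q]$ and an edge of $G[Q']$, and let $C$ be a shortest cycle of $J$ through both. Note that $|C|\le2n$.

\begin{claim}\label{few}
If $c$ is small enough in terms of $r$, then $C$ has at most $k/10$ vertices in $V$.
\end{claim}

\begin{proof}
By (1), each vertex of $V$ lies in at least $\lambda/2$ hyperedges of $\h'$ or in at least $\lambda/2$ members of $\D$. A vertex $v$ of the first kind satisfies $\binom{\deg_Gv}{r-1}\ge\lambda/2$, so $\deg_Gv\ge k/3$. By Lemma~\ref{short}, the number of vertices of the first kind on $C$ is at most $(6|C|+6n)/(k/3)$. Likewise, the number of the second kind is at most $(6|C|+6|\D|)/(\lambda/2)$. Both bounds are $O_r(n/k)$, and $n\le ck^2$.
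\end{proof}

The cycle $C$ contains two disjoint paths from $Q$ to $Q'$ whose interiors avoid $Q\cup Q'$. By Claim~\ref{few}, they have at most $k/10$ vertices in $V$ altogether. Inside each of $Q$ and $Q'$, any two vertices are joined by a path with any prescribed number of interior vertices between $1$ and $k/2$. Indeed, we can build the path greedily and finish through a common neighbour. So the two paths can be completed to a cycle of $J$ with exactly $k$ vertices in $V$. This contradicts Claim~\ref{lift} and proves Theorem~\ref{exact}.\qed

\end{document}
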